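\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{\widehat f}
\newcommand{\hN}{\widehat N}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\PP}{\mathbb P}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\crit}{crit}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
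\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Oracle inequalities for conjugate gradients in\\ statistical inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether the iteration index of the conjugate gradient (CG) method can be chosen from the data so that the result competes with the best iterate on the whole path. For the prediction error under Gaussian white noise of level $\delta$ the answer is yes, for every operator, every signal and every dimension $D$: a Mallows-type criterion loses only a numerical factor and an additive term of order $\delta^2$. Earlier bounds compare with a majorant of the oracle error and carry a remainder $\delta^2\sqrt D$.

We also construct a rule that needs only matrix-vector products. It halts early and then returns to a previous iterate. For mildly ill-posed problems of any degree it satisfies a dimension-free oracle inequality for the reconstruction error. For singular values of order $i^{-p}$, $p>1/2$, it is minimax adaptive over all Sobolev regularities. The discrepancy principle obeys the same inequalities with dimension-dependent remainders, and we show that for general operators no sequential rule based on the CG coefficients can avoid the term $\delta^2\sqrt D$.
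\end{abstract}

\section{Introduction}

Applied to the normal equation of an ill-posed problem, the conjugate gradient (CG) method first approaches the solution and later fits the noise. The iteration index is thus a regularisation parameter, which has to be selected from the data. For bounded deterministic noise the discrepancy principle does this in an order-optimal way, as shown by Nemirovskii \cite{Nem} and Hanke \cite{Han}. White noise is harder, because its norm is far larger than the errors of interest and the CG filter itself depends on it. Modified discrepancy principles are studied by Blanchard and Math\'e \cite{BM} and, for kernel regression, by Blanchard and Kr\"amer \cite{BK}.

The sharpest results known to us for data-driven stopping are due to Hucker and Rei\ss{} \cite{HR}. For noise of level $\delta$ in $\R^D$, they bound the prediction risk of a discrepancy rule $\tau$ by the minimum of an error majorant plus $\delta^2\sqrt D$. For singular values of order $i^{-p}$, $p>1/2$, they bound its reconstruction risk by the minimax rate plus $\delta^2D^{p+1/2}$. As they point out, the first result is not a comparison with the true error of the best iterate, and the second is not an oracle inequality. Moreover, the remainders confine adaptation to signals of effective dimension at least $\sqrt D$. Hucker, Rei\ss{} and Stark \cite{HRS} subsequently bounded the CG risk by that of gradient flow and ridge regression, with oracle tuning. Kr\"amer and Sugiyama \cite{KS} compute the degrees of freedom of the CG iterates. Lu, Goodhill and Hu \cite{LGH} obtain asymptotic oracle results in random design for a different Krylov estimator, fitted by cross-validation.

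For ordered \emph{linear} smoothers, by contrast, Kneip \cite{Kne} proved that Mallows' criterion mimics the best member of the family, with no condition on the signal or the dimension. See Li and Werner \cite{LW} for consequences in inverse problems. We prove a theorem of this kind for the nonlinear CG path. Our contributions are the following:
\begin{itemize}
\item A penalised residual criterion matches the smallest prediction error on the CG path up to a numerical factor and an additive term of order $\delta^2$. Nothing is assumed about the operator, the signal or $D$. Under polynomial decay the factor can be brought arbitrarily close to one (Theorem~\ref{ThmUniversal}, Corollary~\ref{CorSharp}).
\item A matrix-free rule with early termination removes the term $\delta^2\sqrt D$ from the bound of \cite{HR}, again for all operators. It has to return to an earlier iterate, and this cannot be avoided (Theorem~\ref{ThmStop}, Proposition~\ref{PropLower}).
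\item For mildly ill-posed problems, including all exponents $p>0$, this rule and the discrepancy rule satisfy oracle inequalities for the reconstruction error. For $p>1/2$ the new rule adapts to every regularity in every dimension (Theorem~\ref{ThmRec}, Corollary~\ref{CorMinimax}).
\end{itemize}
The idea of selecting among the iterates that precede a stopping time is taken from Blanchard, Hoffmann and Rei\ss{} \cite{BHR}, who use it for truncated SVD. Jahn \cite{Jah} follows another route to full adaptation, for the Landweber method, by varying the discretisation.

Section~\ref{SecSetting} fixes the notation and Section~\ref{SecOverview} describes the rules and results. Section~\ref{SecPath} compares different iterates on one path. The general oracle inequality is proved in Section~\ref{SecPred}, early stopping is treated in Section~\ref{SecStop} and the reconstruction error in Section~\ref{SecRec}. Two proofs are deferred to Section~\ref{SecProofs}.

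\section{The setting}\label{SecSetting}

We work in the model of \cite{HR},
\[
Y=g+\xi,\qquad g=Af,\qquad \xi\sim\mathcal N(0,\delta^2I_D),
\]
where $A\in\R^{D\times P}$ has rank $D$ and $\delta>0$ is known. The target is $f^\dagger=A^\dagger g$. Let $\lambda_1\ge\dots\ge\lambda_D>0$ be the singular values, $d$ the number of distinct ones, and $x_i=\lambda_i^2$. Vectors in $\R^D$ are written in a basis of left singular vectors and are multiplied coordinatewise. A function $h$ is identified with the vector $(h(x_i))_i$, so that $hY=h(AA^\top)Y$. We put $\scapro pq_Y=\scapro{pY}{qY}$. By $\Pol_k$ we denote the polynomials of degree at most $k$, and by $\Pol_{k,0}$ those that vanish at zero.

For $k=0,\dots,d$ the residual polynomial $r_k$ minimises $\norm{pY}$ over $p\in\Pol_k$ with $p(0)=1$. Following \cite{HR}, we interpolate by $r_{k+\alpha}=(1-\alpha)r_k+\alpha r_{k+1}$, $\alpha\in[0,1]$. The CG estimator at $t\in[0,d]$ is $\hf_t=A^\dagger h_tY$ with $h_t=1-r_t$. We write
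\[
R_t=\norm{r_tY},\qquad \rho_t=\abs{r_t'(0)},\qquad e_t=A(\hf_t-f)=h_tY-g=\xi-r_tY .
\]
The \emph{prediction error} and the \emph{reconstruction error} are
\[
L_t=\norm{e_t}^2,\qquad \ell_t=\norm{\hf_t-f^\dagger}^2=\sum_i e_{t,i}^2/x_i .
\]
The next lemma collects known facts. They follow from Lemmas 4.3, 4.5, 4.7, 9.4 and Proposition 4.6 of \cite{HR}, and part (e) rests on an inequality of Nemirovskii \cite{Nem}.

\begin{lemma}\label{LemKnown}
Suppose that no $Y_i$ vanishes, which holds almost surely. Let $0\le s\le t\le d$.
\begin{enumerate}
\item $\scapro{r_t}q_Y=0$ for all $q\in\Pol_{\floor t,0}$.
\item $R_{k+\alpha}^2=R_{k+1}^2+(1-\alpha)^2(R_k^2-R_{k+1}^2)$, and $R_t$ decreases continuously to $R_d=0$. Moreover, $R_t^2\le\scapro{r_t}1_Y$ and $\norm{e_t-e_s}^2\le R_s^2-R_t^2$.
\item $\rho_t$ increases continuously from $0$ to $\rho_d$, the sum of the distinct values $1/x_i$. For integer $k$ we have $\rho_k\ge\sum_{i\le k}1/x_i$.
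\item $r_t$ is nonincreasing on $[0,1/\rho_t]$. If $\rho_tx_i\le1$, then $1-\rho_tx_i\le r_t(x_i)\le r_s(x_i)\le e^{-\rho_sx_i}$.
\item $R_t^2\le\sum_ie^{-\rho_tx_i}Y_i^2$.
\end{enumerate}
\end{lemma}

The effective dimension and its random counterpart are
\[
N(\rho)=\sum_i(\rho x_i\wedge1),\qquad \Sigma(\rho)=\sum_i(\rho x_i\wedge 1)\,\xi_i^2,
\]
and we abbreviate $N_t=N(\rho_t)$, $\Sigma_t=\Sigma(\rho_t)$. The function $N$ is concave and nondecreasing with $N(0)=0$ and $N(1/x_j)\ge j$.

Some results concern \emph{mildly ill-posed} problems, by which we mean
\begin{equation}
\lambda_i\le C_\lambda\lambda_j\quad\text{whenever } i\le j\le 3i. \tag{\textbf{MI}}\label{MI}
\end{equation}
This is implied by polynomial spectral decay with any exponent $p>0$,
\begin{equation}
c_Ai^{-p}\le\lambda_i\le C_Ai^{-p},\qquad 0<c_A\le C_A<\infty. \tag{\textbf{PSD}}\label{PSD}
\end{equation}
Under these conditions the oracle will range over
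\[
\cT=\{t\in[0,d]\,|\,\rho_t\le\bar\rho\}\cup\{d\},\qquad \bar\rho=\lambda_{\ceil{D/2}}^{-2}.
\]
This set omits only iterates with $\rho_tx_i>1$ for at least half of the spectrum. Remark~\ref{RemRange} shows that it contains the best of all iterates whenever regularisation gains more than a constant factor.

The letters $c,C$ and the symbol $\lesssim$ stand for positive constants that may change between occurrences. They are numerical, except that they depend on the parameters of \eqref{MI} or \eqref{PSD} where these are assumed, and on further quantities where indicated. Probabilities such as $1-Ce^{-z}$ are lower bounds, valid for each $z\ge1$. In all proofs we rescale to $\delta=1$.

\section{Overview of main results}\label{SecOverview}

For a deterministic filter $h$, unbiased risk estimation adds $2\delta^2\sum_ih(x_i)$ to the squared residual. The CG filter is random, and $h_t(x_i)$ may be huge where $Y_i$ is small. We therefore damp large values and pay separately for the dependence on the data.

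\begin{definition}
For $\eps\in(0,1/16]$ and $\Lambda>0$, let $\hat t$ be the smallest minimiser on $[0,d]$ of
\[
\crit(t)=R_t^2+2\delta^2\sum_{i=1}^D\frac{h_t(x_i)}{1+\eps^2h_t(x_i)^2}+\frac{\Lambda}{\eps}\,\delta^2t .
\]
\end{definition}

With $\eps=1/16$ and a suitable numerical constant $\Lambda$, Theorem~\ref{ThmUniversal} gives for all $A$ and $f$
\begin{equation}\label{EqMain}
\E[L_{\hat t}]\le C\Big(\E\Big[\min_{t\in[0,d]}L_t\Big]+\delta^2\Big).
\end{equation}
This should be compared with \cite[Theorem 6.8]{HR}. For the discrepancy rule
\[
\tau=\inf\{t\in[0,d]\,|\,R_t^2\le\kappa\},\qquad\kappa>0,
\]
it states that $\E[L_\tau]\lesssim\E[S]+\delta^2\sqrt D+\abs{\kappa-\delta^2D}$. Here $S$ is the stochastic error term at their balanced oracle index $\tau_{\mathfrak b}$, which satisfies
\begin{equation}\label{EqS}
L_{\tau_{\mathfrak b}}\le4S,\qquad \Sigma_{\tau_{\mathfrak b}}\le 2S
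\end{equation}
by \cite[Proposition 5.2, Lemma 4.7]{HR}. Thus \eqref{EqMain} improves both the benchmark and the remainder. Remark~\ref{RemExample} shows that $\tau$ can miss the true oracle error by a polynomial factor.

The criterion uses the singular values of $A$, though not the singular vectors. Our second rule needs neither. In the spirit of Girard's randomised trace estimate \cite{Gir}, it learns $N$ from a CG run on simulated noise.

\begin{definition}
Let $Z\sim\mathcal N(0,I_D)$ be independent of $Y$. For $\rho\in[0,\rho_d]$, let $r^Z_\rho$ be the interpolated residual polynomial for the data $Z$ whose slope at zero is $-\rho$. Put $\hN(\rho)=\norm Z^2-\norm{r^Z_\rho Z}^2$ and $\hN_t=\hN(\rho_t)$. Given $\kappa>0$ and $H\ge0$, halt at
\[
T=\inf\{t\in[0,d]\,|\,R_t^2\le\kappa\text{ and }\hN_t\ge H\}\wedge d ,
\]
and let $\tilde t$ be the smallest minimiser of $R_t^2+128\,\delta^2\hN_t$ on $[0,T]$. The \emph{default choice} is $\kappa=\delta^2D$, $H=\sqrt D\log D$.
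\end{definition}

By Lemma~\ref{LemKnown}(b),(c), $\hN$ is well defined, continuous and increasing. For the default choice and all $A$ we obtain $\E[L_{\tilde t}]\lesssim\E[S]+\delta^2$. Under \eqref{MI} we prove
\begin{align}
\E[\ell_{\tilde t}]&\lesssim\E\Big[\min_{t\in\cT}\ell_t\Big]+\delta^2\lambda_1^{-2},\label{EqRecNew}\\
\E[\ell_{\tau}]&\lesssim\E\Big[\min_{t\in\cT}\ell_t\Big]+\delta^2\sqrt D\,\lambda_{\ceil{\sqrt D}}^{-2}.\label{EqRecTau}
\end{align}
Under \eqref{PSD} the last remainder is of order $\delta^2D^{p+1/2}$. So \eqref{EqRecTau} sharpens the risk bound of \cite[Theorem 7.10]{HR} for the same rule: the minimax rate is replaced by the oracle error of the given signal, and $p>1/2$ is not needed. The bound \eqref{EqRecNew} removes the dimension altogether. Some spectral condition is necessary here, see Remark~\ref{RemSevere}.

We leave open whether a matrix-free rule can achieve \eqref{EqMain} for every operator. Our constants are not optimised and are not meant as practical recommendations.

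\section{Inequalities along the conjugate gradient path}\label{SecPath}

The first lemma is deterministic. It compares a later iterate with the \emph{actual} error of an earlier one, so that no source condition and no error majorant is needed. Parts (c) and (d) go back to identities of Hestenes and Stiefel \cite{HS}. Given $t$, we call a coordinate \emph{low} if $\rho_tx_i\le1$ and \emph{high} otherwise.

\begin{lemma}\label{LemPath}
For $0\le s\le u\le t\le d$ we have
\begin{enumerate}
\item $R_s^2-R_t^2\le4L_s+8\Sigma_t$,
\item $\norm{\hf_t-\hf_s}^2+(\rho_t-\rho_s)L_t\le6\ell_s+24\rho_t\Sigma_t$,
\item $\norm{\hf_t-\hf_s}^2\le2\rho_t(R_s^2-R_t^2)$,
\item $\norm{\hf_u-\hf_s}\le\norm{\hf_t-\hf_s}$ and $\norm{e_u-e_s}\le\norm{e_t-e_s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s<t$. We suppress the coordinate index and write $y=\rho_tx$. On all coordinates $r_s^2Y^2\le2e_s^2+2\xi^2$. On low ones $r_sg=h_s\xi-e_s$ and $0\le h_s\le y$, whence
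\begin{equation}\label{EqLow}
\abs{r_sg}\le\abs{e_s}+y\abs\xi,\qquad (r_s^2\wedge m)Y^2\le4e_s^2+(4y^2+2m)\xi^2\quad(m\ge0).
\end{equation}

(a) On low coordinates $r_s^2-r_t^2\le r_s^2\wedge2y$, and we apply \eqref{EqLow}. On high ones we drop $r_t^2$.

(b) Put $\gamma=\rho_t-\rho_s$. The polynomial $q=(r_s-r_t)/x$ has degree at most $\floor t$ and $q(0)=\gamma$. Lemma~\ref{LemKnown}(a),(b) gives $\scapro{r_t}q_Y=\gamma\scapro{r_t}1_Y\ge\gamma R_t^2$. Therefore
\[
\norm{\hf_t-\hf_s}^2=\sum\frac{r_s^2-r_t^2}{x}Y^2-2\scapro{r_t}q_Y\le\sum\frac{r_s^2-(1+2\gamma x)r_t^2}{x}Y^2 .
\]
On low coordinates we have $r_s^2\le1-2\rho_sx+2y^2$ and $(1+2\gamma x)r_t^2\ge(1+2\gamma x)(1-2y)\ge1-2\rho_sx-4y^2$. So the numerator is at most $r_s^2\wedge6y^2$ there. By \eqref{EqLow}, and since $1/x\le\rho_t$ on high coordinates,
\[
\norm{\hf_t-\hf_s}^2+2\gamma\sum_{\rm high}r_t^2Y^2\le4\ell_s+16\rho_t\Sigma_t .
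\]
On high coordinates $\gamma e_t^2\le2\gamma r_t^2Y^2+2\rho_t\xi^2$. On low ones $\abs{e_t}\le\abs{r_sg}+y\abs\xi\le\abs{e_s}+2y\abs\xi$, so that $\gamma e_t^2\le2e_s^2/x+8\rho_ty\xi^2$. Summing proves (b).

(c), (d) Let $p_k=\hf_{k+1}-\hf_k$, $a_k=\rho_{k+1}-\rho_k$ and $b_k=R_k^2-R_{k+1}^2$. For $j\le k$, Lemma~\ref{LemKnown}(a) yields
\[
\scapro{p_j}{p_k}=\scapro{(r_j-r_{j+1})/x}{r_k-r_{k+1}}_Y=a_j\scapro1{r_k-r_{k+1}}_Y=a_jb_k\ge0 .
\]
It also shows that the vectors $Ap_k$ are pairwise orthogonal. This proves (d). For each $k$ such that $[s,t]\cap[k,k+1]=[k+\alpha_k,k+\beta_k]$ has positive length $\omega_k=\beta_k-\alpha_k$, we claim
\[
\sum_{j\le k}\omega_ja_j\le\rho_t(2-\alpha_k-\beta_k),
\]
where the sum runs over such indices. If $\alpha_k=0$, this holds because the sum is at most $\rho_t$. Otherwise $k$ is the first index, and the claim follows from $\beta_ka_k\le\rho_t$ and $\beta_k-\alpha_k\le\beta_k(2-\alpha_k-\beta_k)$. Now (c) results from
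\[
\norm{\hf_t-\hf_s}^2\le2\sum_k\omega_kb_k\sum_{j\le k}\omega_ja_j,\qquad R_s^2-R_t^2=\sum_k\omega_kb_k(2-\alpha_k-\beta_k).\qedhere
\]
\end{proof}

To handle random monotone weights we use Ville's maximal inequality. If $X_1,X_2,\dots$ are independent with $\E[e^{X_i}]\le1$, then all partial sums are at most $z$ with probability $1-e^{-z}$. By Abel summation, on this event
\begin{equation}\label{EqVille}
\sum_i\omega_iX_i\le z\quad\text{for all nonincreasing sequences $(\omega_i)$ in }[0,1].
\end{equation}

\begin{lemma}\label{LemNoise}
With probability $1-Ce^{-z}$ we have for all $\rho\in[0,\rho_d]$ and $t\in[0,d]$
\begin{enumerate}
\item $\frac12N(\rho)-z\le\delta^{-2}\Sigma(\rho)\le2N(\rho)+4z$,
\item $\frac14N(\rho)-\frac12z\le\hN(\rho)\le4N(\rho)+8z$,
\item $-2\Sigma_t-2\delta^2z\le R_t^2-\norm\xi^2\le4L_t+4\Sigma_t+2\delta^2z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply \eqref{EqVille} to $X_i=\xi_i^2/4-1/2$ and to $X_i=1/2-\xi_i^2$. By Lemma~\ref{LemKnown}(d),(e), $\hN(\rho)$ lies between one half and twice $\sum_i(\rho x_i\wedge1)Z_i^2$. So (b) follows from (a) applied to $Z$.

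For (c), apply \eqref{EqVille} in reverse order to $X_i=\pm\xi_ig_i-g_i^2/2$, with weights $r_t(x_i)^2\mathbf 1(\rho_tx_i\le1)$. This gives $2\abs{\sum_{\rm low}r_t^2\xi g}\le\sum_{\rm low}r_t^2g^2+2z$. Hence $R_t^2\ge\sum_{\rm low}r_t^2\xi^2-2z\ge\norm\xi^2-2\Sigma_t-2z$. Also
\[
R_t^2\le\sum_{\rm high}(2\xi^2+2e_t^2)+\sum_{\rm low}(\xi^2+2r_t^2g^2)+2z,
\]
and \eqref{EqLow} with $s=t$ yields the upper bound.
\end{proof}

For mildly ill-posed problems there are matching lower bounds, proved in Section~\ref{SecProofs}. Let $n_t=\#\{i\,|\,\rho_tx_i>1\}$.

\begin{lemma}\label{LemLower}
Assume \eqref{MI}.
\begin{enumerate}
\item $N(a\rho)\ge a^cN(\rho)$ for all $a\ge1$ with $a\rho\le\bar\rho$.
\end{enumerate}
Moreover, the following holds with probability $1-Ce^{-z}$.
\begin{enumerate}[resume]
\item For all $t\in\cT$ we have $\ell_t\ge\delta^2\rho\,(cN(\rho)-Cz)$, where $\rho=\rho_t\wedge\bar\rho$.
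\item For all $t\in\cT$ we have $L_t\ge\delta^2(cn_t-Cz)$.
\item If $2\rho_s\le\rho_t\le\bar\rho$, then $R_s^2-R_t^2\ge\delta^2(cN_t-Cz)$.
\end{enumerate}
\end{lemma}

\section{Analysis of the prediction error}\label{SecPred}

\subsection{Uniform risk estimation over a space of filters}

For general operators the CG filter cannot be controlled pointwise beyond the first zero of $r_t$. We shall use only that it lies in the deterministic $k$-dimensional space $\Pol_{k,0}\subset\R^D$, $k=\ceil t$.

Let $\delta=1$ and $w_i=1+g_i^2$, so that $Y_i^2\le w_i(1+\xi_i^2)$. Let $V\subset\R^D$ be a deterministic subspace of dimension $k\ge1$. An orthonormal basis of $\sqrt w\,V$ provides $v_1,\dots,v_D\in\R^k$ with
\begin{equation}\label{EqParam}
\sum_iv_iv_i^\top=I_k,\qquad V=\{h(u)\,|\,u\in\R^k\},\qquad h_i(u)=\scapro{v_i}u/\sqrt{w_i}.
\end{equation}
The numbers $\theta_i=\norm{v_i}^2$ lie in $[0,1]$ and sum to $k$. By Jensen's inequality, independent variables $\zeta_i$ satisfy
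\begin{equation}\label{EqJensen}
\E\Big[\exp\Big(\sum_i\theta_i\zeta_i\Big)\Big]\le\max_i\E[e^{\zeta_i}]^k .
\end{equation}
We also need Ball's form of the Brascamp--Lieb inequality \cite{Bal}. For integrable $\phi_i\ge0$, with products over the indices with $\theta_i>0$,
\begin{equation}\label{EqBL}
\int_{\R^k}\prod_i\phi_i\big(\scapro{v_i}u/\sqrt{\theta_i}\big)^{\theta_i}\,du\le\prod_i\Big(\int_\R\phi_i\Big)^{\theta_i}.
\end{equation}

\begin{proposition}\label{PropUniform}
Let $\eps\in(0,1]$ and put
\[
F(h)=\scapro\xi{hY-g}-\delta^2\sum_i\frac{h_i}{1+\eps^2h_i^2}.
\]
With probability $1-3e^{-z}$ we have, simultaneously for all $h\in V$,
\[
\abs{F(h)}\le4\eps\norm{hY-g}^2+C\eps^{-1}\delta^2(k+z).
\]
\end{proposition}

The proof bounds an exponential integral over $V$ and recovers the supremum by Gaussian smoothing. This device and the use of a damping function come from the PAC-Bayesian literature, see Audibert and Catoni \cite{AC}.

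\begin{proof}
Fix $\nu\in\{-\eps,\eps\}$ and let $\chi(y)=y/(1+y^2)$. Then $\abs\chi\le1/2$ and $\abs{\chi''}\le2$.

\emph{Step 1: one coordinate.} We suppress the index. For $a\in\R$ put $y=\nu a$, $b=(1-a)g$, $e(a)=aY-g=a\xi-b$ and $\psi=1-2y+5y^2$. Completing the square gives
\[
\E\exp\big(\nu\xi e(a)-\tfrac52\eps^2e(a)^2\big)=\psi^{-1/2}\exp(-2\eps^2b^2/\psi)\le\psi^{-1/2}(1+4\eps^2b^2/\psi)^{-1/2}.
\]
From $e^v\le1+v+v^2$ for $\abs v\le1$ we get $(1+y^2)e^{-2\chi(y)}\le\psi$. Moreover, $\psi\le8(1+y^2)$, and $a^2+b^2\ge w(a-a^*)^2$ with $a^*=g^2/w$. Hence
\begin{equation}\label{EqOne}
\E\exp\big(\nu\xi e(a)-\chi(\nu a)-\tfrac52\eps^2e(a)^2\big)\le\varphi(a)^{-1/2},\qquad \varphi(a)=1+\tfrac12\eps^2w(a-a^*)^2 .
\end{equation}

\emph{Step 2: integration over $V$.} For $h=h(u)$ define
\[
\Psi(u)=\nu F(h)-\tfrac52\eps^2\norm{hY-g}^2-\sum_i\theta_i\log\varphi_i(h_i).
\]
By independence and \eqref{EqOne}, $\E[e^{\Psi(u)}]\le\prod_{\theta_i>0}\varphi_i(h_i(u))^{-1/2-\theta_i}$. This is the integrand of \eqref{EqBL} for
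\[
\phi_i(s)=\big(1+\tfrac12\eps^2\theta_i(s-s_i)^2\big)^{-1-1/(2\theta_i)}\le\big(1+\tfrac14\eps^2(s-s_i)^2\big)^{-1},
\]
where $s_i=a_i^*\sqrt{w_i/\theta_i}$ and we used Bernoulli's inequality. Thus $\E\int e^\Psi\le(2\pi/\eps)^k$. With probability $1-e^{-z}$ we therefore have $\log\int e^\Psi\le z+k\log(2\pi/\eps)$.

\emph{Step 3: smoothing.} Let $U\sim\mathcal N(0,\eps^{-2}I_k)$, and let $\E_U$ denote expectation over $U$ alone. By Jensen's inequality, $\log\int e^\Psi\ge\E_U\Psi(u+U)+\frac k2\log(2\pi e/\eps^2)$ for every $u$. On the event of Step 2 this gives
\begin{equation}\label{EqSmooth}
\E_U\Psi(u+U)\le z+k\quad\text{for all }u\in\R^k .
\end{equation}
In each coordinate $(a-a^*)Y=e(a)-e(a^*)$ and $e(a^*)^2=(g^2\xi-g)^2/w^2\le1+\xi^2$. Consequently,
\[
\log\varphi(a)\le\log_+(w/Y^2)+\tfrac12\eps^2(a-a^*)^2Y^2\le\log_+(w/Y^2)+\eps^2e(a)^2+1+\xi^2 ,
\]
and so
\[
\Psi(u)\ge\nu F(h)-\tfrac72\eps^2\norm{hY-g}^2-\sum_i\theta_i\big(\log_+(w_i/Y_i^2)+1+\xi_i^2\big).
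\]
Replacing $u$ by $u+U$ adds to $h_i$ a centred variable of variance $\theta_i/(\eps^2w_i)$. Under $\E_U$, the linear part of $F$ is unchanged and $\chi(\nu h_i)$ changes by at most $\theta_i$. The term $\eps^2\norm{hY-g}^2$ grows by $\sum_i\theta_iY_i^2/w_i\le\sum_i\theta_i(1+\xi_i^2)$. From \eqref{EqSmooth} we obtain, for all $h\in V$,
\[
\nu F(h)\le\tfrac72\eps^2\norm{hY-g}^2+z+2k+\sum_i\theta_i\zeta_i,\qquad\zeta_i=\log_+(w_i/Y_i^2)+\tfrac92(1+\xi_i^2).
\]

\emph{Step 4: the remainder.} Since $w\le1+2Y^2+2\xi^2$, we have $1+w/Y^2\le3(1+\xi^2)(1+Y^{-2})$. Uniformly in $g_i$, this yields
\[
\E[e^{\zeta_i/20}]\lesssim\int_\R(1+s^2)^{1/20}\big(1+\abs{s+g_i}^{-1/10}\big)e^{-11s^2/40}\,ds\lesssim1 .
\]
By \eqref{EqJensen}, $\sum_i\theta_i\zeta_i\le C(k+z)$ with probability $1-e^{-z}$. Taking both signs of $\nu$ and dividing by $\eps$ completes the proof.
\end{proof}

\subsection{A classical oracle inequality}

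The error $\delta^2k$ in Proposition~\ref{PropUniform} is affordable, because every CG step costs a fixed fraction of a degree of freedom.

\begin{proposition}\label{PropSteps}
With probability $1-Ce^{-z}$ we have $\delta^2t\le C(L_t+\delta^2z)$ for all $t\in[0,d]$.
\end{proposition}

\begin{proof}
Let $\Pi_k$ be the orthogonal projection onto $\{hY\,|\,h\in\Pol_{k,0}\}$. For $k=\floor t$, Lemma~\ref{LemKnown}(a) gives $\Pi_ke_t=\Pi_k\xi$, so $L_t\ge\norm{\Pi_k\xi}^2$. By a union bound over $k\ge z/c$, it suffices to prove
\begin{equation}\label{EqProj}
\PP\big(\norm{\Pi_k\xi}^2\le ck\big)\le Ce^{-ck},\qquad k=1,\dots,d.
\end{equation}
Use \eqref{EqParam} for $V=\Pol_{k,0}$. Put $\gamma_i=2\vee(1+\xi_i^2)$, $\Gamma=\sum_i\gamma_iv_iv_i^\top$ and $\eta_i=\xi_iY_i/\sqrt{w_i}$. Since $\norm{h(u)Y}^2\le u^\top\Gamma u$,
\[
\norm{\Pi_k\xi}\ge\sup_{u\ne0}\frac{\scapro\xi{h(u)Y}}{(u^\top\Gamma u)^{1/2}}=\Big\lVert\Gamma^{-1/2}\sum_i\eta_iv_i\Big\rVert\eqqcolon\Phi .
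\]
Let $\mathcal G$ be the $\sigma$-field generated by $B=\{i\,|\,\abs{\xi_i}\le1\}$ and $(\xi_i)_{i\notin B}$. The matrix $\Gamma$ is $\mathcal G$-measurable. Given $\mathcal G$, the $\eta_i$ with $i\in B$ are independent and bounded by $\sqrt2$. Their conditional variances are at least $c$, because $\xi_iY_i=\xi_i^2+g_i\xi_i$ and the two summands are uncorrelated by symmetry. Two applications of the Cauchy--Schwarz inequality and $\sum_iv_i^\top\Gamma v_i=\tr\Gamma$ give
\[
\E[\Phi^2\,|\,\mathcal G]\ge c\sum_{i\in B}v_i^\top\Gamma^{-1}v_i\ge c\Big(\sum_{i\in B}\theta_i\Big)^2\Big/\tr\Gamma .
\]
We have $\PP(i\in B)>2/3$ and $\sum_i\theta_i^2\le k$, so Hoeffding's inequality yields $\sum_{i\in B}\theta_i\ge k/2$ with probability $1-e^{-ck}$. By \eqref{EqJensen}, $\tr\Gamma=\sum_i\theta_i\gamma_i\le Ck$ with probability $1-e^{-k}$. On these events $\E[\Phi^2\,|\,\mathcal G]\ge ck$.

As $\Gamma\ge I_k$, the variable $\Phi$ is a convex $1$-Lipschitz function of $(\eta_i)_{i\in B}$. By Talagrand's convex concentration inequality \cite{Tal}, it deviates from its conditional median by more than $s$ with conditional probability at most $4e^{-s^2/36}$. In particular, this median is at least $\E[\Phi^2\,|\,\mathcal G]^{1/2}-C$, and \eqref{EqProj} follows.
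\end{proof}

\begin{theorem}\label{ThmUniversal}
There is a numerical constant $\Lambda_0$ such that, for all $\Lambda\ge\Lambda_0$, $\eps\in(0,1/16]$ and all $A$, $f$, $\delta$, we have with probability $1-Ce^{-z}$
\begin{align}
L_{\hat t}&\le\min_{t\in[0,d]}\Big((1+32\eps)L_t+C\Lambda\eps^{-1}\delta^2(t+z)\Big),\label{EqSharp}\\
L_{\hat t}&\le C\Lambda\eps^{-1}\Big(\min_{t\in[0,d]}L_t+\delta^2z\Big).\label{EqClassical}
\end{align}
In particular, \eqref{EqMain} holds for $\eps=1/16$ and $\Lambda=\Lambda_0$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{PropUniform} to $V=\Pol_{k,0}$, $k=1,\dots,d$, with $z+k$ in place of $z$. With probability $1-2e^{-z}$ we get $\abs{F(h_t)}\le4\eps L_t+C_1\eps^{-1}(t+z)$ for all $t$, with a numerical constant $C_1$. From $R_t^2=\norm{\xi-e_t}^2$ we have
\begin{equation}\label{EqCrit}
\crit(t)=\norm\xi^2+L_t-2F(h_t)+\Lambda\eps^{-1}t .
\end{equation}
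Put $\Lambda_0=2C_1+1$. Then $\crit(\hat t)\le\crit(t)$ implies
\[
(1-8\eps)L_{\hat t}\le(1+8\eps)L_t+(\Lambda+2C_1)\eps^{-1}t+4C_1\eps^{-1}z,
\]
which gives \eqref{EqSharp}. Inserting Proposition~\ref{PropSteps} yields \eqref{EqClassical}, and integration over $z$ yields \eqref{EqMain}.
\end{proof}

\begin{corollary}\label{CorSharp}
Under \eqref{PSD} with any $p>0$, we have for $\Lambda=\Lambda_0$
\[
\E[L_{\hat t}]\le(1+33\eps)\E\Big[\min_{t:\,\rho_t\le\bar\rho}L_t\Big]+C_\eps\delta^2 .
\]
\end{corollary}

\begin{proof}
For $\rho_t\le\bar\rho$, Lemma~\ref{LemKnown}(c) gives $\floor t^{2p+1}\lesssim\rho_t\le1/x_{n_t+1}\lesssim(n_t+1)^{2p}$. By Lemma~\ref{LemLower}(c), $t\lesssim(L_t+z)^{2p/(2p+1)}$ with probability $1-Ce^{-z}$. So the second term in \eqref{EqSharp} is at most $\eps L_t+C_\eps z$.
\end{proof}

\begin{remark}[Early termination]
The whole path need not be computed. By \eqref{EqCrit} and $\chi^2$-concentration \cite[Lemma 1]{LM}, with probability $1-Ce^{-z}$ all $t$ satisfy $\crit(t)\ge\delta^2(D-2\sqrt{Dz}-2C_1z/\eps+t)$. Once this lower bound exceeds the smallest value of the criterion found so far, $\hat t$ has been passed. By Proposition~\ref{PropSteps}, this takes at most $C_{\eps,\Lambda}(\delta^{-2}\min_tL_t+\sqrt{Dz}+z)$ steps.
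\end{remark}

\begin{remark}[The discrepancy rule can miss the oracle]\label{RemExample}
Let $\delta=1$, $\kappa=D$, $x_1=1$ and $x_i=\eta=D^{-1/4}$ for $i\ge2$. Take $g=(G,0,\dots,0)$ and write $Q=\sum_{i\ge2}\xi_i^2$. As $G\to\infty$ we have $\rho_1=1+O(G^{-2})$, so $L_1\to\xi_1^2+\eta^2Q$, which is of order $\sqrt D$. For large $D$, with high probability $\tau<1$ and $(r_\tau(1)Y_1)^2\to D-(1-\eta)^2Q$. Hence $L_\tau$ is of order $D^{3/4}$. So $\tau$ violates the classical oracle inequality even with a remainder $\delta^2\sqrt D$.
\end{remark}

\section{Early stopping and its prediction error}\label{SecStop}

The natural benchmark for the matrix-free rules is
\[
M=\min_{t\in[0,d]}(L_t+\delta^2N_t).
\]

\begin{theorem}\label{ThmStop}
For all $A$, $f$, $\kappa>0$ and $H\ge0$, we have with probability $1-Ce^{-z}$
\begin{align}
L_{\tilde t}+\delta^2N_{\tilde t}&\le C\big(M+(\kappa-\norm\xi^2-\delta^2H)_++\delta^2z\big),\label{EqStopNew}\\
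L_\tau&\le C\big(M+\abs{\kappa-\norm\xi^2}+\delta^2z\big).\label{EqStopTau}
\end{align}
Under \eqref{MI}, the bound \eqref{EqStopTau} also holds for $\delta^2N_\tau$.
\end{theorem}

\begin{proof}
We work on the event of Lemma~\ref{LemNoise}, where $N_t+z$, $\hN_t+z$ and $\Sigma_t+z$ are of the same order and $\Sigma_t\le8\hN_t+8z$. We repeatedly use $\norm{e_t-e_s}^2\le\abs{R_s^2-R_t^2}$.

We first show that
\begin{equation}\label{EqBack}
L_{\tilde t}+\hN_{\tilde t}\lesssim L_u+\hN_u+z\quad\text{for all }u\le T.
\end{equation}
If $u\ge\tilde t$, then $\hN_{\tilde t}\le\hN_u$ and $R_{\tilde t}^2-R_u^2\le128\hN_u$, which suffices. If $u<\tilde t$, minimality and Lemma~\ref{LemPath}(a) give
\[
128(\hN_{\tilde t}-\hN_u)\le R_u^2-R_{\tilde t}^2\le4L_u+64\hN_{\tilde t}+64z .
\]
This bounds first $\hN_{\tilde t}$ and then $R_u^2-R_{\tilde t}^2$ as required.

For $u>T$ we have $R_T^2\le\kappa$ and $H\le\hN_T\le\hN_u$. By Lemma~\ref{LemNoise}(c),
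\[
R_T^2-R_u^2\le\kappa-\norm\xi^2+2\Sigma_u+2z\le(\kappa-\norm\xi^2-H)_++\hN_u+2\Sigma_u+2z .
\]
Hence $L_T+\hN_T\lesssim L_u+\hN_u+(\kappa-\norm\xi^2-H)_++z$. Together with \eqref{EqBack} this proves \eqref{EqStopNew}.

Now let $u$ attain $M$ and put $\Delta=\abs{\kappa-\norm\xi^2}+z$. If $u\ge\tau$, then $R_\tau^2-R_u^2\le\kappa-R_u^2$. If $u<\tau$, then $R_u^2-R_\tau^2=R_u^2-\kappa$. In both cases Lemma~\ref{LemNoise}(c) gives
\begin{equation}\label{EqRdiff}
\abs{R_u^2-R_\tau^2}\lesssim M+\Delta ,
\end{equation}
and \eqref{EqStopTau} follows. Finally, assume \eqref{MI} and choose $v\le\tau$ with $\rho_v=\rho_\tau\wedge\bar\rho$. Since $N(\bar\rho)\ge D/2$, we have $N_\tau\le2N_v$. If $\rho_v\le2\rho_u$, then $N_v\le2N_u\le2M$. Otherwise $u<v\le\tau$, and Lemma~\ref{LemLower}(d) with \eqref{EqRdiff} yields $N_v\lesssim M+\Delta$.
\end{proof}

\begin{corollary}\label{CorStop}
For the default choice and all $A$, $f$,
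\[
\E[L_{\tilde t}]\lesssim\E[M]+\delta^2\lesssim\E[S]+\delta^2 .
\]
Under \eqref{PSD} with $p>1/2$ we also have, with arbitrary $\kappa$ for $\tau$,
\[
\E[L_{\tilde t}]\lesssim\E\Big[\min_{t\in\cT}L_t\Big]+\delta^2,\qquad
\E[L_\tau]\lesssim\E\Big[\min_{t\in\cT}L_t\Big]+\delta^2\sqrt D+\abs{\kappa-\delta^2D}.
\]
\end{corollary}

\begin{proof}
For the default choice, $(\kappa-\norm\xi^2-H)_+$ is at most $D$. By \cite[Lemma 1]{LM} it vanishes outside an event of probability $e^{-(\log D)^2/4}$, so all its moments are bounded uniformly in $D$. Also $\E\abs{\norm\xi^2-D}\le\sqrt{2D}$. By \eqref{EqS} and Lemma~\ref{LemNoise}(a), $M\lesssim S+z$. For $p>1/2$ we have $\sum_{i\ge n}x_i\lesssim nx_n$ and hence $N_t\lesssim n_t+1$. Lemma~\ref{LemLower}(c) then gives $M\lesssim\min_{t\in\cT}L_t+z$. It remains to integrate over $z$.
\end{proof}

\begin{remark}[Number of iterations]
Lemma~\ref{LemKnown}(c) gives $N_k\ge k$, so $T\le\tau\vee(4H+2z+1)$ on the event of Lemma~\ref{LemNoise}. Under \eqref{PSD} we have $N_k\gtrsim k^{1+1/(2p)}\wedge D$, and then $T\le\tau\vee C(H+z)^{2p/(2p+1)}$ as long as $H+z\le cD$. The auxiliary run is needed only until it reaches the slope $\rho_T$. It obeys the same a-priori bounds as the main run: at most $N_T+1$ steps in general, and $C\rho_T^{1/(2p+1)}+1$ steps under \eqref{PSD}.
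\end{remark}

All scalars produced in the first $k$ CG steps are functions of the moments $m_j=\scapro Y{(AA^\top)^jY}$, $j\le2k+1$. Call a random index $\sigma\in[0,d]$ a \emph{sequential rule} if each event $\{\sigma\le k\}$, $k$ an integer, is determined by these moments and by auxiliary randomness independent of $Y$. It may depend on $A$ and $\delta$ in any way. Both $\tau$ and $T$ are sequential, while $\hat t$ and $\tilde t$ look back. The next result shows that they have to. It is a CG counterpart of the lower bound for truncated SVD in \cite{BHR}, and it is proved in Section~\ref{SecProofs}.

\begin{proposition}\label{PropLower}
For every $C_1\ge1$ there is $c_1>0$ with the following property. For all sufficiently large $D$ there is an $A\in\R^{D\times D}$ such that every sequential rule $\sigma$ satisfies
\[
\sup_f\big(\E[L_\sigma]-C_1\E[M]\big)\ge c_1\delta^2\sqrt D .
\]
A fortiori, the same holds with $\min_tL_t$ in place of $M$.
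\end{proposition}

\section{Transfer to the reconstruction error}\label{SecRec}

For $\Delta\ge1$ let $W(\Delta)=\Delta\,\lambda_{\ceil\Delta\wedge D}^{-2}$. This function is increasing. Under \eqref{MI} there is $q$, depending on $C_\lambda$, with $W(a\Delta)\lesssim a^qW(\Delta)$ for $a\ge1$. We show that every index which nearly attains $M$ is also nearly optimal for reconstruction.

\begin{proposition}\label{PropTransfer}
Assume \eqref{MI} and let $C_1\ge1$. On the events of Lemmas~\ref{LemNoise} and \ref{LemLower}, for all $t\in[0,d]$ and $\Delta\ge z$,
\[
L_t+\delta^2N_t\le C_1(M+\delta^2\Delta)\quad\Longrightarrow\quad\ell_t\le C\Big(\min_{s\in\cT}\ell_s+\delta^2W(\Delta)\Big),
\]
where $C$ depends only on $C_\lambda$ and $C_1$.
\end{proposition}

\begin{proof}
Fix $s\in\cT$ and put $B=\ell_s+W(\Delta)$. We must show $\ell_t\lesssim B$. Let $c_*\in(0,1/2)$ be a small constant, to be chosen below.

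Suppose first that $B\ge c_*\bar\rho D$. We have $M\le L_d+D\lesssim D+z$, and $1/x_D\lesssim\bar\rho$ by \eqref{MI}. Hence
\[
\ell_t\le L_t/x_D\lesssim\bar\rho(D+\Delta)\lesssim\bar\rho D+W(\Delta)\lesssim B/c_* .
\]

Now let $B<c_*\bar\rho D$. The implied constants below do not depend on $c_*$. Define $\rho^*$ by $\rho^*N^*=B$, where $N^*=N(\rho^*)$. Concavity of $N$ and $N(\bar\rho)\ge D/2$ give $\rho^*\le\sqrt{2c_*}\,\bar\rho$. If $N(\rho)\lesssim N^*$, then Lemma~\ref{LemLower}(a) shows $\rho\wedge\bar\rho\lesssim\rho^*$. For small $c_*$ this forces $\rho<\bar\rho$, so that
\begin{equation}\label{EqRD}
N(\rho)\lesssim N^*\quad\Longrightarrow\quad\rho\lesssim\rho^* .
\end{equation}

Next, $z\le\Delta\le N^*$. Indeed, let $j=\ceil\Delta\wedge D$. If $\rho^*\le1/x_j$, then $N^*\ge W(\Delta)/\rho^*\ge\Delta$. Otherwise $j<D$ and $N^*\ge j\ge\Delta$.

Let $\rho=\rho_s\wedge\bar\rho$. By Lemma~\ref{LemLower}(b), either $N(\rho)\lesssim z\le N^*$ or $\rho N(\rho)\lesssim\ell_s\le\rho^*N^*$. Both alternatives give $\rho\lesssim\rho^*$. For small $c_*$ it follows that $\rho_s\lesssim\rho^*$, and that there is an index $u$ with $\rho_u=2(\rho_s\vee\rho^*)\le\bar\rho$. Then $N_u\lesssim N^*$, and Lemma~\ref{LemPath}(b) gives
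\[
L_u\le12\ell_s/\rho_u+48\Sigma_u\lesssim N^* .
\]
Thus $M\lesssim N^*$. The hypothesis now yields $L_t+N_t\lesssim N^*$, and \eqref{EqRD} gives $\rho_t\lesssim\rho^*$. If $t\ge s$, Lemma~\ref{LemPath}(b) shows $\norm{\hf_t-\hf_s}^2\lesssim\ell_s+\rho_t\Sigma_t\lesssim B$. If $t<s$, Lemma~\ref{LemPath}(a),(c) shows $\norm{\hf_t-\hf_s}^2\lesssim\rho_s(L_t+\Sigma_s)\lesssim B$. In both cases $\ell_t\lesssim B$.
\end{proof}

\begin{theorem}\label{ThmRec}
Assume \eqref{MI} and let $f$ be arbitrary. For the default choice,
\[
\E[\ell_{\tilde t}]\le C\Big(\E\Big[\min_{t\in\cT}\ell_t\Big]+\delta^2\lambda_1^{-2}\Big).
\]
If $\abs{\kappa-\delta^2D}\le C_\kappa\delta^2\sqrt D$, then
\[
\E[\ell_\tau]\le C'\Big(\E\Big[\min_{t\in\cT}\ell_t\Big]+\delta^2\sqrt D\,\lambda_{\ceil{\sqrt D}}^{-2}\Big).
\]
Here $C$ depends only on $C_\lambda$, and $C'$ only on $C_\lambda$ and $C_\kappa$.
\end{theorem}

\begin{proof}
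By Theorem~\ref{ThmStop}, Proposition~\ref{PropTransfer} applies with $\Delta=\Delta_0+z$. Here $\Delta_0=(\kappa-\norm\xi^2-H)_+$ for $\tilde t$, and $\Delta_0=\abs{\kappa-\norm\xi^2}$ for $\tau$. Since $W(\Delta_0+z)\lesssim W(1+\Delta_0)+z^qW(1)$, integration over $z$ leaves the remainder $\E[W(1+\Delta_0)]$. For $\tilde t$, the moments of $\Delta_0$ are bounded uniformly in $D$, so the remainder is of order $W(1)$. For $\tau$, the same is true of $\Delta_0/\sqrt D$, so it is at most of order $W(\sqrt D)$.
\end{proof}

Recall the source condition $\norm f_\mu^2=\sum_i\lambda_i^{-4\mu}f_i^2\le R^2$, where the $f_i$ are the coefficients of $f$ along the right singular vectors. Put $m_*=(R/\delta)^{2/(4\mu p+2p+1)}$.

\begin{corollary}\label{CorMinimax}
Assume \eqref{PSD} with $p>1/2$ and use the default choice. For all $\mu>0$, $R\ge\delta$ and all $D$,
\[
\sup_{\norm f_\mu\le R}\E[L_{\tilde t}]\le C_\mu\delta^2m_*,\qquad\sup_{\norm f_\mu\le R}\E[\ell_{\tilde t}]\le C_\mu\delta^2m_*^{2p+1}.
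\]
\end{corollary}

These are the minimax rates whenever $D\gtrsim m_*$, see \cite[Proposition 5.11, Remark 7.7]{HR}. The additional restriction $m_*\gtrsim\sqrt D$ of \cite{HR} has disappeared.

\begin{proof}
Under the source condition, \cite[Theorem 5.8]{HR} and \cite[Proposition 7.1]{HR}, the latter combined with Lemmas 4.7, 5.3 and Corollary 4.8 there, give
\[
L_s\le C_\mu(R^2\rho_s^{-2\mu-1}+\Sigma_s),\qquad\ell_s\le C_\mu(R^2\rho_s^{-2\mu}+\rho_s\Sigma_s).
\]
If $m_*^{2p}\le\bar\rho$, choose $s\in\cT$ with $\rho_s=m_*^{2p}$. Then $\E[\Sigma_s]=N_s\lesssim m_*$. Otherwise $D\lesssim m_*$, and $s=d$ satisfies $\E[L_d]=D$ and $\E[\ell_d]\lesssim D^{2p+1}$. Insert $s$ into Corollary~\ref{CorStop} and Theorem~\ref{ThmRec}.
\end{proof}

\begin{remark}[The range of the oracle]\label{RemRange}
Work on the event of Lemma~\ref{LemLower}. Let $s$ minimise $\ell_t$ over $\cT$, and suppose that $z\le c_0D$ and $\ell_s\le c_0\delta^2\bar\rho D$ for a small constant $c_0$. Note that $\delta^2\bar\rho D$ is the order of the unregularised risk $\E[\ell_d]$. Let $\rho_v=\bar\rho$. By Lemma~\ref{LemLower}(b), both $\ell_v$ and $\ell_d$ exceed $9\ell_s$, so $s<v$. For $t\ge v$, Lemma~\ref{LemPath}(d) then gives $\sqrt{\ell_t}\ge\sqrt{\ell_v}-2\sqrt{\ell_s}\ge\sqrt{\ell_s}$. Hence $s$ is the best index in all of $[0,d]$. In the setting of Corollary~\ref{CorMinimax}, this happens with probability $1-Ce^{-cD}$ as soon as $D\ge C_\mu m_*$. For $p>1/2$ the same argument applies to $L_t$, with threshold $c_0\delta^2D$.
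\end{remark}

\begin{remark}[A spectral condition is needed]\label{RemSevere}
No estimator $\hf$ satisfies \eqref{EqRecNew} with one constant $C$ for all operators. This follows from a superefficiency argument as in \cite{BL}. Let $\delta=1$ and $A=\operatorname{diag}(1,\eta)$, and fix $G$ with $G^2>4C$. At $f=0$ the oracle error vanishes, so $\PP(\abs{\eta\hf_2}\ge G/2)\to0$ as $\eta\to0$. By absolute continuity the same holds for $g=(0,G)$. There the risk is at least $(1-o(1))G^2/(4\eta^2)$, whereas $\E[\ell_d]=1+\eta^{-2}$.
\end{remark}

\section{Remaining proofs}\label{SecProofs}

\begin{proof}[Proof of Lemma~\ref{LemLower}]
Let $0<\rho\le\bar\rho$ and $n=\min\{i\,|\,\rho x_i\le1\}$, so that $2n-1\le D$. If $n\ge2$, then \eqref{MI} gives $\rho x_i\ge x_i/x_{n-1}\ge C_\lambda^{-2}$ for $n\le i\le2n-1$. Hence
\begin{equation}\label{EqBlock}
\sum_{i\ge n}(\rho x_i)^j\ge c(n-1)\quad(j=1,2),\qquad N(\rho)=n-1+\sum_{i\ge n}\rho x_i\le C\sum_{i\ge n}\rho x_i .
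\end{equation}
The last sum equals $\rho N'(\rho)$ for almost every $\rho$. Integrating $N'/N\ge1/(C\rho)$ proves (a).

Put $\eta_i^\pm=\xi_i^2\mathbf 1(\pm\xi_ig_i\ge0)$. By symmetry, $\E[e^{-\eta_i^\pm}]\le(1+3^{-1/2})/2\le e^{-1/5}$. For each $n$, apply \eqref{EqVille} to $(1/5-\eta_i^\pm)_{i\ge n}$ with $z+2\log n$ in place of $z$. The logarithm is absorbed by \eqref{EqBlock}. With probability $1-Ce^{-z}$ we thus have, for all $0<\rho\le\bar\rho$ and $j=1,2$,
\begin{equation}\label{EqEta}
\sum_{i\ge n}(\rho x_i)^j\eta_i^\pm\ge\frac1{10}\sum_{i\ge n}(\rho x_i)^j-Cz .
\end{equation}
Constant weights give $\sum_{i\ge\ceil{D/2}}\xi_i^2\ge cD-Cz$ on the same event. Since $e_d=\xi$, this proves (b) and (c) for $t=d$. The case $t=0$ is trivial.

Let $0<\rho_t=\rho\le\bar\rho$. On low coordinates $r_t\ge0$ and $h_t\ge1-e^{-\rho x}\ge\rho x/2$. If $\xi_ig_i\le0$, there is no cancellation in $e_{t,i}=h_t(x_i)\xi_i-r_t(x_i)g_i$. Therefore $e_{t,i}^2\ge\frac14(\rho x_i)^2\eta_i^-$ for $i\ge n$, and
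\[
\ell_t\ge\frac\rho4\sum_{i\ge n}\rho x_i\eta_i^-,\qquad L_t\ge\frac14\sum_{i\ge n}(\rho x_i)^2\eta_i^- .
\]
Now \eqref{EqBlock} and \eqref{EqEta} give (b) and (c).

If $\rho_s\le\rho/2$, then $r_s-r_t\ge1-\rho x/2-e^{-\rho x}\ge\rho x/8$ on low coordinates. By Lemma~\ref{LemPath}(c) and $Y_i^2\ge\eta_i^+$,
\[
R_s^2-R_t^2\ge\frac1{2\rho}\sum_{i\ge n}\frac{(r_s-r_t)(x_i)^2}{x_i}Y_i^2\ge\frac1{128}\sum_{i\ge n}\rho x_i\eta_i^+ .
\]
Part (d) follows from \eqref{EqBlock} and \eqref{EqEta}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropLower}]
Let $G^2=\theta\sqrt D$ with a small numerical constant $\theta$, and $n=\floor{G^2/(128C_1)}$. Let $AA^\top$ have the eigenvalues $1,2,3$ with multiplicity $n$ each, a simple eigenvalue $\eta$, and the eigenvalue $\eta'$ with multiplicity $D-3n-1\ge D/2$. Under $\PP_0$ let $g=0$. Under $\PP_1$ let $g$ be an eigenvector for $\eta$ of norm $G$. We let first $\eta'\to0$ and then $\eta\to0$. None of the following estimates involves $\sigma$, so they hold for one fixed pair $(\eta,\eta')$ and all rules.

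Denote by $Q_1,\dots,Q_5$ the squared norms of $Y$ on the five eigenspaces. Let $l_1,l_2,l_3,l_5$ be the values at $\eta$ of the cubic Lagrange polynomials for the nodes $1,2,3,\eta'$. Then $(m_0,\dots,m_3)$ is a function of $(Q_j+l_jQ_4)_{j\ne4}$. In the limit $l_1,l_2,l_3\to0$ and $l_5\to1$. Under both laws, the $Q_j$ with $j\ne4$ are independent central $\chi^2$-variables and are independent of $Q_4$. A $\chi^2_m$-density with $m\ge2$ is unimodal and bounded by $C/\sqrt m$. So a shift by $a$ moves it by at most $C\abs a/\sqrt m$ in total variation. Conditioning on $Q_4$, the two laws of $(m_0,\dots,m_3)$ are at distance at most $C(G^2+1)/\sqrt D+o(1)$. This is less than $1/4$ for small $\theta$ and large $D$. Consequently,
\[
\PP_0(\sigma>1)\ge3/8\qquad\text{or}\qquad\PP_1(\sigma\le1)\ge3/8 .
\]

Under $\PP_0$ we have $M=0$. For $t\ge1$, the first lines of the proof of Proposition~\ref{PropSteps} give $L_t\ge\norm{\Pi_1\xi}^2=m_1^2/m_2\ge(Q_1+Q_2+Q_3)/3$. For large $D$ this exceeds $n/2$ with probability at least $7/8$. In the first case, therefore, $\E_0[L_\sigma]\ge n/8$.

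Under $\PP_1$, for $t\le1$ we have $h_t(\eta)=\rho_t\eta\le\eta m_1/m_2\to0$. So $L_t\ge G^2/2$ for all $t\le1$ with probability at least $7/8$, and in the second case $\E_1[L_\sigma]\ge G^2/8$. The normal equations for $r_4$ remain nonsingular at $\eta'=0$. Hence, as $\eta'\to0$, $r_4$ converges to the polynomial with zeros $1,2,3,\eta$. By dominated convergence $\E_1[L_4+N_4]\to2(3n+1)$, so that $\E_1[M]\le8n$. In the second case this gives $\E_1[L_\sigma]-C_1\E_1[M]\ge G^2/16$. Both $n/8$ and $G^2/16$ are of order $\sqrt D$.
\end{proof}

\end{document}
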